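# Network design for bottleneck routing games: $n^{0.31}$-hardness and an $O(\sqrt n\log n)$-approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a non-atomic bottleneck routing game with linear latencies, we want to delete edges so as to minimize the cost of the worst Nash flow. Fotakis, Kaporis, Lianeas and Spirakis proved that this problem is NP-hard to approximate within $n^{0.121-\varepsilon}$. We raise the exponent to $1-1/\log_2(1+\sqrt3)=0.3103\ldots$, even for acyclic networks. We also give an $O(\sqrt n\log n)$-approximation algorithm, so the exponent cannot exceed $1/2$ unless P = NP. Finally, unless NP ⊆ P/poly, one maximum-flow computation is an essentially optimal way to estimate the optimum.

## 1. Introduction

A *network* $G$ is a directed graph with $n$ vertices, $m$ edges, a source $s$, a sink $t$, and a *capacity* $u_e>0$ on each edge. Edge $e$ has latency $x/u_e$ under load $x$. Input networks have rational capacities and contain an $s$–$t$ path. All paths are simple.

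A *flow* $f$ assigns nonnegative weights to $s$–$t$ paths. Its value $|f|$ is the total weight, $f_e$ is the load on $e$, and its *cost* is $\max_e f_e/u_e$. The *bottleneck* of a path is the largest latency on it. A flow is a *Nash flow* if every path it uses has minimum bottleneck among all $s$–$t$ paths.

Fix a traffic rate $r>0$. Let $B^*(G)$ be the minimum cost of a flow of value $r$, and let $B(G)$ be the maximum cost of a Nash flow of value $r$. The *price of anarchy* is $B(G)/B^*(G)$.

A *subnetwork* is obtained by deleting edges. The problem **Best Subnetwork** asks for a subnetwork $H$ minimizing $B(H)$, where $B(H)=\infty$ if $H$ has no $s$–$t$ path. Its *value version* asks only for the minimum. The network $G$ is *paradox-free* if this minimum equals $B(G)$, and *paradox-ridden* if it equals $B^*(G)$.

### Previous results

Fotakis, Kaporis, Lianeas and Spirakis [1] proved that Best Subnetwork is NP-hard to approximate within $O(n^{0.121-\varepsilon})$. To my knowledge, this is the best previous lower bound. Their reduction is from the two directed disjoint paths problem. It needs directed cycles, since that problem is polynomial on acyclic graphs [2].

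I know of no previous sublinear approximation ratio. Returning $G$ itself guarantees the price of anarchy, which can be $\Omega(n)$ [3]. The additive approximation scheme of [1] requires few $s$–$t$ paths and an assumption on the optimal solution.

Other hardness results concern different models. Roughgarden [4] treats additive path costs. Hou and Zhang [5] treat atomic multicommodity games with undeletable edges.

### New results

Put
$$\varphi=\frac{1+\sqrt3}{2},\qquad \alpha=\frac{\log\varphi}{\log(2\varphi)}=1-\frac1{\log_2(1+\sqrt3)}=0.3103\ldots$$

**Theorem 1.** For every $\varepsilon\in(0,\alpha)$, Best Subnetwork and its value version are NP-hard to approximate within $m^{\alpha-\varepsilon}$, and within $n^{\alpha-\varepsilon}$. This holds for acyclic networks with integer capacities at most $m^2$. Moreover, among such networks with price of anarchy greater than $m^{\alpha-\varepsilon}$, it is NP-hard to distinguish the paradox-ridden ones from the paradox-free ones.

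**Theorem 2.** A deterministic polynomial-time algorithm finds, in any network $G$, a subnetwork $H$ with
$$B(H)\le \min\{2\sqrt m,\ O(\sqrt n\log n)\}\cdot B^*(G).$$

To state the last result, let $\Gamma(n)$ be the supremum of $\min_H B(H)/B^*(G)$ over all networks $G$ with at most $n$ vertices. One maximum-flow computation gives $B^*(G)$, and therefore approximates the value version within $\Gamma(n)$.

**Theorem 3.** We have $\Omega(n^\alpha)\le\Gamma(n)\le O(\sqrt{n\log n})$. Let $\varepsilon\in(0,1)$. Unless NP ⊆ P/poly, no polynomial-time algorithm approximates Best Subnetwork, or its value version, within $\frac12\Gamma(n^{1-\varepsilon})$ for all sufficiently large $n$.

The gap between the exponents $0.3103$ and $1/2$ remains open. For the value version, Theorem 3 reduces it to the combinatorial question of how fast $\Gamma$ grows.

Two ideas in our hardness proofs come from [1]: amplifying a gap by substituting networks for edges, and reading a certificate off the returned subnetwork. The larger exponent comes from a smaller gadget whose arms are recursed to different depths. The algorithm combines minimum-cost flows with the standard recursive splitting along sparse cuts (see, e.g., [6]).

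## 2. Nash flows are blocking flows

A flow is *feasible* if $f_e\le u_e$ for all $e$. An edge is *saturated* if $f_e=u_e$. A feasible flow is *blocking* if every $s$–$t$ path contains a saturated edge. We use the following notation.

- $F(G)$ is the maximum value of a feasible flow in $G$.
- $\beta(H)$ is the minimum value of a blocking flow in $H$. It is $0$ if $H$ has no $s$–$t$ path.
- $\operatorname{opt}(G)$ is the maximum of $\beta(H)$ over the subnetworks $H$ of $G$.

The minimum defining $\beta$ exists because the blocking flows form a nonempty finite union of polytopes. It is known as the minimum maximal flow value [7]; see [8] for connections with Braess's paradox. The next lemma restates the cut characterization of Nash flows in [1, Section 2].

**Lemma 4.** $B^*(G)=r/F(G)$ and $B(H)=r/\beta(H)$.

*Proof.* A flow $f$ has cost at most $B$ exactly when $f/B$ is feasible. This gives the first identity.

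For the second, assume that $H$ has an $s$–$t$ path. If $f$ has cost $B$, some used path has bottleneck $B$ and no path has a larger one. So $f$ is Nash exactly when every path has bottleneck $B$, that is, when $f/B$ is blocking. Conversely, a blocking flow $h$ has cost $1$, so $rh/|h|$ is a Nash flow of cost $r/|h|$. ∎

Thus Best Subnetwork is the problem of maximizing $\beta(H)$, with the same approximation ratios.

Call a network *balanced* if it is acyclic, no edge enters $s$ or leaves $t$, and every other vertex has equal incoming and outgoing capacity. Its *value* is the capacity leaving $s$, which equals the capacity entering $t$.

**Lemma 5.**

(a) If $H$ has an $s$–$t$ path whose capacities are all at least $c$, then $\beta(H)\ge c$.

(b) If $H$ is balanced of value $\gamma$, then $\beta(H)=\gamma$.

*Proof.* (a) A blocking flow $f$ saturates some edge $e$ of the path, so $|f|\ge f_e\ge c$.

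(b) Let $f$ be feasible with $|f|<\gamma$. The vector $(u_e-f_e)_e$ is nonnegative, is conserved at all vertices except $s$ and $t$, and is positive on an edge leaving $s$. Starting from $s$, follow edges on which it is positive. By acyclicity we reach $t$, so $f$ is not blocking. ∎

## 3. Proof of Theorem 1

We reduce from Exact Cover by 3-Sets, which is NP-complete [9]. An instance consists of a set $U$ of size $3q$ and triples $T_1,\dots,T_p\subseteq U$. The question is whether $q$ of the triples cover $U$.

By repeating a triple, we may assume that $p>q$ and that $M:=3p+1$ is a power of $4$. The number $M$ is linear in the size of the original instance.

For a network $A$ and $\lambda>0$, write $\lambda A$ for $A$ with all capacities multiplied by $\lambda$. Write $I$ for the network consisting of one edge of capacity $1$.

### 3.1 Encoding the instance

The network $X$ has vertices $s,t,z,\sigma_1,\dots,\sigma_p$ and the elements of $U$. Its $O(M)$ edges are:

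- $s\to\sigma_i$ and $\sigma_i\to z$, of capacity $3$, for each $i$;
- $\sigma_i\to x$, of capacity $1$, for each $i$ and each $x\in T_i$;
- $x\to t$, of capacity $1$, for each $x\in U$;
- $z\to t$, of capacity $3(p-q)$.

Given a subnetwork $H$ of $X$, consider the indices $i$ for which $H$ contains the path $s,\sigma_i,z,t$. Let $J$ consist of the $p-q$ smallest such indices, or of all of them if there are fewer. Call $H$ *revealing* if $|J|=p-q$ and the $q$ triples with indices outside $J$ cover $U$. This can be tested in polynomial time, and a revealing subnetwork exhibits an exact cover.

**Lemma 6.** If an exact cover exists, then $X$ has a balanced subnetwork of value $M-1$. Every non-revealing subnetwork $H$ of $X$ has $\beta(H)\le M-2$.

*Proof.* Given an exact cover, keep all edges at $s$ and at $t$. Keep the edges from $\sigma_i$ to $T_i$ when $i$ is in the cover, and keep $\sigma_i\to z$ otherwise. The result is balanced of value $3p=M-1$.

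Now let $H$ be any subnetwork. Send $3$ units along $s,\sigma_i,z,t$ for each $i\in J$. Then add one unit at a time along paths with no saturated edge, as long as possible. This produces an integral blocking flow of value at most $3p$.

Suppose the value is $3p$. Then all edges of $X$ into $t$ are present and saturated. Since $z\to t$ carries $3(p-q)$ units and each $\sigma_i$ supplies at most $3$, we have $|J|=p-q$. Every $x\in U$ receives flow from some $\sigma_i$ with $x\in T_i$. This index $i$ is not in $J$, because for $i\in J$ the edge $s\to\sigma_i$ was saturated at the start. So $H$ is revealing.

Hence, if $H$ is not revealing, the value is at most $3p-1=M-2$. ∎

### 3.2 Gadgets

The networks below contain designated scaled copies of $X$. Call a subnetwork *quiet* if its restriction to each designated copy is non-revealing. If there is no exact cover, every subnetwork is quiet.

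**Definition.** A *$\gamma$-gadget* is an acyclic network $A$, with no edge entering $s$ or leaving $t$, that has the following properties.

- **(G1)** Sending one unit along some single path is a blocking flow.
- **(G2)** $F(A)=\gamma$.
- **(G3)** If an exact cover exists, then $A$ has a balanced subnetwork of value $\gamma$.
- **(G4)** Every quiet subnetwork $H$ of $A$ has $\beta(H)\le1$.

The single edge $I$ is a $1$-gadget.

For networks $A,A',Y$, define the Wheatstone composition $W(A,A',Y)$ as follows. Take four vertices $s,a,b,t$ and join them by five internally disjoint *parts*:

- a copy of $A$ from $s$ to $a$, and another from $b$ to $t$;
- a copy of $A'$ from $s$ to $b$, and another from $a$ to $t$;
- a copy of $Y$, the *bridge*, from $a$ to $b$.

In all our uses, the parts are acyclic and have no edge entering their source or leaving their sink. The composition then has the same properties. Every $s$–$t$ path in it follows one of the three routes $sat$, $sbt$, $sabt$.

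**Lemma 7.** Let $H$ be a subnetwork of such a composition. Let $\beta_{sa},\beta_{bt},\beta_{sb},\beta_{at},\beta_{ab}$ be the values of $\beta$ on its five parts. Suppose that
$$\beta_{sa},\beta_{bt}\le1,\qquad \beta_{sb},\beta_{at}\le\lambda,$$
and that either $\beta_{ab}\le1-2\lambda$ or $\beta_{ab}\ge1$. Then $\beta(H)\le1$.

*Proof.* By scaling one of its minimum blocking flows, part $xy$ can feasibly carry any amount in $[0,\beta_{xy}]$. Call the part *full* if it carries exactly $\beta_{xy}$ in this way. Every path through a full part contains a saturated edge; this is vacuous if $\beta_{xy}=0$. It therefore suffices to send a total of at most $1$ along the three routes, within the bounds $\beta_{xy}$, so that every route contains a full part.

Suppose $\beta_{ab}\le1-2\lambda$. Send as much as possible. Every route then contains a full part, and the total is at most $\beta_{at}+\beta_{sb}+\beta_{ab}\le1$.

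Suppose $\beta_{ab}\ge1$. By symmetry under reversing all edges, assume $\beta_{sa}\ge\beta_{bt}$. Send $\beta_{bt}$ along $sabt$, and $\min\{\beta_{sa}-\beta_{bt},\beta_{at}\}$ along $sat$. Part $bt$ is full, and so is at least one of $sa$ and $at$. The total is at most $\beta_{sa}\le1$. ∎

**Lemma 8.** There is a $(1+1/M)$-gadget with $O(M)$ edges.

*Proof.* Put $\lambda=1/M$. Let $Y$ be $\lambda X$ with an extra edge of capacity $1$ from its source to its sink. We show that $W(I,\lambda I,Y)$ is a $(1+\lambda)$-gadget.

(G1) Send one unit along $s,a,b,t$, using the extra edge. This saturates $s\to a$ and $b\to t$, and every route uses one of them.

(G2) The capacity leaving $s$ is $1+\lambda$. This value is attained by sending $\lambda$ along each of $sat$ and $sbt$, and $1-\lambda$ along $sabt$.

(G3) In the bridge, keep only the balanced subnetwork of $\lambda X$ given by Lemma 6. Its value is $1-\lambda$. Together with the four outer edges, it forms a balanced network of value $1+\lambda$.

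(G4) Consider a quiet subnetwork. If it contains the extra edge, then $\beta_{ab}\ge1$ by Lemma 5(a). Otherwise $\beta_{ab}\le\lambda(M-2)=1-2\lambda$ by Lemma 6. In both cases Lemma 7 applies. ∎

**Lemma 9.** Let $A$ be a $\gamma$-gadget and $A'$ a $\gamma'$-gadget. Let $0<\lambda\le\frac12$, and suppose that $w:=\gamma-\lambda\gamma'\ge1$. Then $W(A,\lambda A',wI)$ is a $(\gamma+\lambda\gamma')$-gadget.

*Proof.* (G1) Use the bridge to join the paths given by (G1) in the two copies of $A$. One unit on the resulting path is feasible because $w\ge1$. It is blocking because every route traverses a copy of $A$.

(G2) Every path traverses part $sa$ or part $sb$, so the maximum flow is at most $\gamma+\lambda\gamma'$. For equality, send $\gamma$ through each copy of $A$, $\lambda\gamma'$ through each copy of $\lambda A'$, and $w$ through the bridge. Flow is conserved at $a$ and $b$ because $\gamma=\lambda\gamma'+w$.

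(G3) Keep the bridge and the balanced subnetworks of the other four parts. The same identity gives balance at $a$ and $b$.

(G4) In a quiet subnetwork, $\beta_{sa},\beta_{bt}\le1$ and $\beta_{sb},\beta_{at}\le\lambda$. Also $\beta_{ab}$ is either $0\le1-2\lambda$ or $w\ge1$. Apply Lemma 7. ∎

### 3.3 Amplification

**Reaching a constant gap.** Let $A$ be a $(1+\delta)$-gadget with $0<\delta\le\frac12$. By Lemma 9, $W(A,\delta I,I)$ is a $(1+2\delta)$-gadget. It has $2|E(A)|+3$ edges.

Start from Lemma 8 and apply this step $\log_2M-1$ times. The result is a $\frac32$-gadget $G_1$ with $m_1$ edges, where $M\le m_1=O(M^2)$. Its capacities are multiples of $1/M$ and are at most $1$.

**Reaching a polynomial gap.** Put $G_0=I$, $\gamma_0=1$ and $\gamma_1=\frac32$. For $k\ge2$, define
$$\gamma_k=\gamma_{k-1}+\tfrac12\gamma_{k-2},\qquad w_k=\gamma_{k-1}-\tfrac12\gamma_{k-2},\qquad G_k=W\big(G_{k-1},\ \tfrac12G_{k-2},\ w_kI\big).$$
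The sequence $\gamma_k$ is increasing and $\gamma_2=2$. We have $w_2=1$, and $w_k\ge\gamma_{k-1}/2\ge1$ for $k\ge3$. By Lemma 9 and induction, $G_k$ is a $\gamma_k$-gadget.

The number of edges of $G_k$ satisfies $m_k=2m_{k-1}+2m_{k-2}+1$, so
$$m_k+1\le2(m_{k-1}+1)+2(m_{k-2}+1).$$
Note that $\varphi^2=\varphi+\frac12$ and $(2\varphi)^2=2(2\varphi)+2$. With $K=m_1+1=O(M^2)$, induction gives
$$\varphi^k\le\gamma_k\le2^k,\qquad m_k\le K(2\varphi)^k. \tag{1}$$

Let $k$ be the least integer with $(2\varphi)^{\varepsilon k}\ge K$. Then $m_k\le2\varphi K^{1+1/\varepsilon}$, so $G_k$ can be built in polynomial time. Since $(2\varphi)^\alpha=\varphi$,
$$m_k^{\alpha-\varepsilon}\le K^{\alpha-\varepsilon}(2\varphi)^{-\varepsilon k}\varphi^k<\varphi^k\le\gamma_k. \tag{2}$$
The underlying undirected graph of $G_k$ is connected and has a cycle, so $G_k$ has at most $m_k$ vertices.

### 3.4 Completing the reduction

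By (G1) and Lemma 5(a), $\beta(G_k)=1$. By (G2) and Lemma 4, the price of anarchy of $G_k$ is $\gamma_k$. There are two cases.

- If an exact cover exists, then (G3) and Lemma 5(b) give $\operatorname{opt}(G_k)=\gamma_k=F(G_k)$. So $G_k$ is paradox-ridden.
- Otherwise (G4) gives $\operatorname{opt}(G_k)=1=\beta(G_k)$. So $G_k$ is paradox-free.

Together with (2), this proves the claims about the value version and about distinguishing the two classes.

Now suppose an algorithm returns a subnetwork $H$ with approximation ratio less than $\gamma_k$. If an exact cover exists, then $\beta(H)>1$, so $H$ is not quiet. If none exists, then $H$ is quiet. Quietness can be tested in polynomial time, so the algorithm decides the instance.

Finally, all capacities of $G_k$ are multiples of $1/(M2^k)$ and are at most $2^k$. Multiplying them by $M2^k$ changes no ratio and makes them integers of size at most $M4^k$. This is at most $m_k^2$, because $m_k\ge2^{k-1}M$ and $M\ge4$. ∎

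## 4. Proof of Theorem 2

Write $F=F(G)$. By Lemma 4, to obtain the factor $R$ we must find a subnetwork $H$ with $\beta(H)\ge F/R$.

Let $Q(G)$ be the polytope of edge vectors $g$ with $0\le g\le u$ that are conserved at every vertex other than $s$ and $t$. Write $|g|$ for the net outflow at $s$. The maximum of $|g|$ over $Q(G)$ is $F$.

Given a number $\Lambda>0$ and edge lengths $\ell_e\ge0$, consider the linear program
$$\Psi(\ell)=\max_{g\in Q(G)}\Big(\Lambda|g|-\sum_e\ell_eg_e\Big). \tag{3}$$
Both algorithms below return the support of an optimal solution of (3). They differ in the choice of $\Lambda$ and $\ell$. We write $\delta^+(S)$ and $\delta^-(S)$ for the sets of edges leaving and entering a vertex set $S$.

**Lemma 10.** Let $g$ be optimal in (3), let $H$ be its support, and let $f$ be a blocking flow in $H$.

(a) $\sum_e\ell_ef_e\le\Lambda|f|$.

(b) There is a vertex set $S$ with $s\in S$ and $t\notin S$ such that $g_e\le u_e=f_e$ for every edge $e$ of $H$ leaving $S$. Moreover, $|g|=g(\delta^+(S))-g(\delta^-(S))$.

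*Proof.* (a) Every $s$–$t$ path in $H$ has length at most $\Lambda$. Otherwise, decreasing $g$ slightly along that path would improve the objective. Sum this bound over the paths of $f$.

(b) Let $S$ be the set of vertices reachable from $s$ in $H$ along edges not saturated by $f$. The last identity follows from flow conservation. ∎

### 4.1 The factor $2\sqrt m$

Take $\ell_e=1/u_e$ and $\Lambda=2m/F$. A maximum flow shows that $\Psi(\ell)\ge\Lambda F-m=\Lambda F/2$. Hence an optimal $g$ has $|g|\ge F/2$.

Let $f$ be a blocking flow of value $v$ in the support $H$ of $g$. By Lemma 10(a), $f$ saturates at most $\Lambda v$ edges. Each of them has $g_e\le f_e\le v$. By Lemma 10(b),
$$F/2\le|g|\le\Lambda v^2=2mv^2/F.$$
Therefore $v\ge F/(2\sqrt m)$.

### 4.2 The factor $O(\sqrt n\log n)$

Consider an undirected graph on a vertex set $C$ with nonnegative edge weights. The *expansion* of a nontrivial cut $(A,C\setminus A)$ is its weight divided by $\min\{|A|,|C\setminus A|\}$. We use the following result.

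> **Leighton and Rao [10].** For graphs with at most $n$ vertices, a deterministic polynomial-time algorithm finds a cut whose expansion is at most $\rho$ times the minimum, where $\rho=O(\log n)$.

Take $\rho$ to be a positive integer, and put
$$h=\lceil\log_2n\rceil,\qquad R=\big\lceil\sqrt{8\rho nh}\,\big\rceil,\qquad \Lambda=\frac R2,\qquad \kappa=\frac{2\rho F}{R}.$$
For a partition $\mathcal P$ of the vertex set $V$ into clusters, let $\ell^{\mathcal P}_e=1$ if $e$ joins different clusters, and $\ell^{\mathcal P}_e=0$ otherwise.

**Algorithm.** Start with $\mathcal P=\{V\}$.

1. Compute an optimal solution $g$ of (3) for the lengths $\ell^{\mathcal P}$.
2. For each cluster $C$ with $|C|\ge2$, run the Leighton–Rao algorithm on the graph induced by $C$, with weights $g_e$ and directions ignored.
3. If some returned cut has expansion at most $\kappa$, split one cluster along such a cut and go to step 1. Otherwise output the support $H$ of $g$.

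There are at most $n-1$ splits, so the running time is polynomial.

**The final flow is large.** Initially $\Psi(\ell^{\mathcal P})=\Lambda F$. Splitting $C$ into $A$ and $C\setminus A$ lowers the objective value of the current $g$ by at most $\kappa\min\{|A|,|C\setminus A|\}$. It therefore lowers $\Psi$ by at most that amount.

Charge $\kappa$ to each vertex on the smaller side of the split. The cluster of a charged vertex shrinks by at least half, so each vertex is charged at most $h$ times. At termination,
$$\Lambda|g|\ge\Psi(\ell^{\mathcal P})\ge\Lambda F-\kappa nh\ge\Lambda F/2,$$
where the last step uses $8\rho nh\le R^2$. Thus $|g|\ge F/2$.

**Every blocking flow in $H$ is large.** Suppose that $f$ is a blocking flow in $H$ of value $v<F/R$. Take $S$ from Lemma 10(b).

Fix a cluster $C$ that meets both $S$ and its complement, and put $\mu=\min\{|C\cap S|,|C\setminus S|\}$. Let $g_C^+$ be the total $g$-flow on edges from $C\cap S$ to $C\setminus S$. Let $g_C^-$ be the total in the opposite direction.

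Since the algorithm stopped, every cut of $C$ has expansion at least $\kappa/\rho=2F/R$. Hence
$$g_C^++g_C^-\ge2v\mu.$$
On the other hand, $g_e\le f_e$ on every edge counted in $g_C^+$. Because $f$ uses simple paths, it sends at most $v$ out of any vertex and at most $v$ into any vertex. Counting these edges by their tails or by their heads gives
$$g_C^+\le v\mu.$$

It follows that $g_C^+\le g_C^-$. So the edges inside clusters make a nonpositive total contribution to $g(\delta^+(S))-g(\delta^-(S))$. By Lemma 10,
$$\frac F2\le|g|\le\sum_{e\in\delta^+(S)}\ell^{\mathcal P}_eg_e\le\sum_e\ell^{\mathcal P}_ef_e\le\Lambda v<\frac F2,$$
a contradiction.

Hence $\beta(H)\ge F/R$, with $R=O(\sqrt n\log n)$. Running whichever of the two algorithms has the better guarantee proves Theorem 2. ∎

## 5. Proof of Theorem 3

By Lemma 4, $\Gamma(n)$ is the supremum of $F(G)/\operatorname{opt}(G)$ over networks with at most $n$ vertices.

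For the upper bound, run the algorithm of Section 4.2 with exact minimum-expansion cuts, so that $\rho=1$. This gives $\Gamma(n)=O(\sqrt{n\log n})$.

For the lower bound, fix one instance with no exact cover. By (1), the networks $G_k$ have $O((2\varphi)^k)$ vertices and satisfy $F(G_k)/\operatorname{opt}(G_k)\ge\varphi^k$. Hence $\Gamma(n)=\Omega(n^\alpha)$.

For the hardness statement, we turn any network with a large ratio $F/\operatorname{opt}$ into a reduction. We first show that the network can be assumed to have a short description.

**Lemma 11.** For every positive integer $\gamma<\Gamma(N)$, there is an acyclic network $G$ with at most $N$ vertices such that $F(G)\ge\gamma\operatorname{opt}(G)$. It can be chosen to have encoding length polynomial in $N$ and no edge entering $s$ or leaving $t$.

*Proof.* Take any network with at most $N$ vertices and $F\ge\gamma\operatorname{opt}$.

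First merge parallel edges, adding their capacities. This preserves $F$. It does not increase $\operatorname{opt}$, because a blocking flow in a subnetwork made of whole parallel classes remains blocking after merging.

Next restrict to the support of an acyclic maximum flow. Again $F$ is preserved and $\operatorname{opt}$ does not increase. The network now has the required shape and at most $N^2$ edges. For each subnetwork $H$, the points of $Q(H)$ are exactly the edge vectors of feasible flows.

It remains to shorten the capacities. For each subnetwork $H$, let $Z_H$ be the set of edges saturated by some minimum blocking flow. All points of the face
$$\{f\in Q(H): f_e=u_e\text{ for all }e\in Z_H\}$$
are blocking, and some vertex of this face has value $\beta(H)$. Directed incidence matrices are totally unimodular, so this vertex equals $L_Hu$ for a matrix $L_H$ with entries in $\{0,\pm1\}$.

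Consider the following linear system in a new capacity vector $u'$:

- $u'_e\ge1$ for every $e$;
- for every $H$, the vector $L_Hu'$ lies in the face above, with $u'$ in place of $u$;
- $\gamma\,|L_Hu'|\le u'(\delta^+(S))$ for every $H$ and every $s$–$t$ cut $S$ of $G$.

A positive multiple of $u$ is a solution. The system has at most $N^2$ variables, and its coefficients are integers bounded by a polynomial in $N$. It therefore has a rational solution of polynomial encoding length, regardless of the number of constraints [11, Chapter 10].

For that solution, each $L_Hu'$ is a blocking flow in $H$. By the max-flow min-cut theorem, its value is at most $F/\gamma$. ∎

We reduce from the following NP-complete problem [2]. Given a digraph $D$ and distinct vertices $s_1,t_1,s_2,t_2$, decide whether there are vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$. We may assume that $D$ contains the edge $s_1\to t_2$, since no solution can use it.

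**The advice.** Let $D$ have $k$ vertices, with $k$ large. Put $c=\lceil2/\varepsilon\rceil$ and $N=k^c$. Choose an integer $\gamma$ with $\Gamma(N)/2<\gamma<\Gamma(N)$, and take $G$ from Lemma 11. The pair $(\gamma,G)$ depends only on $k$ and serves as polynomial-length advice.

**The construction.** Compute a maximum flow $g$ that is a vertex of $Q(G)$. Call an edge *slack* if $0<g_e<u_e$. The slack edges contain no undirected cycle, since otherwise $g$ could be perturbed in both directions around it. So there are fewer than $N$ of them.

Replace each slack edge $e=(x,y)$ by a *box* consisting of:

- a private copy of $D$, with all capacities $2u_e$;
- an entry edge $x\to s_1$ of capacity $u_e$;
- a *valve* $t_1\to s_2$ of capacity $g_e$;
- an exit edge $t_2\to y$ of capacity $2u_e$.

A simple $x$–$y$ path through the box that uses the valve contains a solution to the disjoint paths instance. Conversely, every solution gives such a path.

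The resulting network $G'$ has at most $N(k+1)$ vertices. Pad it with isolated vertices to exactly $n=k^{c+2}$. Then $n^{1-\varepsilon}\le N$, so
$$\tfrac12\Gamma(n^{1-\varepsilon})<\gamma. \tag{4}$$

**Completeness.** Suppose the disjoint paths exist. Keep the edges with $g_e=u_e$, and in each box keep one path through the valve. This subnetwork is a subdivision of the support of $g$, and the path replacing an edge $e$ has minimum capacity $g_e$. It therefore has the same blocking flows as the support of $g$ with capacities $g$. That network is balanced of value $F(G)$. By Lemma 5(b), $\operatorname{opt}(G')\ge F(G)$.

**Soundness.** Let $H'$ be any subnetwork of $G'$. In each box that can be traversed in $H'$, compute one simple path through it. If one of these paths uses its valve, we have found the disjoint paths.

Suppose none does. Let $H$ be the subnetwork of $G$ formed by the unreplaced edges of $H'$ and the slack edges whose boxes can be traversed. Take a minimum blocking flow in $H$ and route it in $H'$ along the computed paths.

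The routed flow is feasible. It saturates the entry edge of a box whenever the original flow saturates the corresponding edge. Every $s$–$t$ path of $H'$ projects to an $s$–$t$ path of $H$, so the routed flow is blocking. Hence
$$\beta(H')\le\beta(H)\le\operatorname{opt}(G)\le F(G)/\gamma.$$

**Conclusion.** We have $\operatorname{opt}(G')\ge F(G)$ on yes-instances and $\operatorname{opt}(G')\le F(G)/\gamma$ on no-instances. Furthermore, on a yes-instance, any subnetwork within a factor less than $\gamma$ of optimal yields the disjoint paths in polynomial time. By (4), a $\frac12\Gamma(n^{1-\varepsilon})$-approximation for either version would therefore imply NP ⊆ P/poly. ∎
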